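\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[pro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pl}{\mathbb{P}^{1}_{\mathbb{C}}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FP}{\mathbf{FP}(3)}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Tang}{\mathrm{Tang}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\Rb}{\overline{R}}
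\newcommand{\tI}{\mathrm{I}}
\newcommand{\tS}{\mathrm{S}}

\begin{document}

\title[Foliations of degree three with a flat Legendre transform]{A residue proof of the classification of foliations of degree three on $\pp$ with a flat Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedrouni and Mar\'{\i}n proved that, up to automorphism, exactly sixteen foliations of degree three on the complex projective plane have a flat Legendre transform. We give a self-contained proof which can be checked by hand and never computes a curvature. The fundamental form of a flat dual web is closed. Its residues lie in $\{0,\frac13,\frac12,\frac23\}$, except along the line dual to a singularity of multiplicity three, and their sum, weighted by degrees, is $1$. If there is no such singularity, this leaves only the Fermat foliation. If there is one, the problem becomes a question about maps of degree three from the projective line.

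\noindent{\it 2020 Mathematics Subject Classification. --- 14C21, 32S65, 53A60.}
\end{abstract}

\maketitle

\section*{Introduction}

A regular $3$-web on $(\C^2,0)$ consists of three pairwise transverse holomorphic foliations. \textsc{Blaschke} and \textsc{Dubourdieu} \cite{BD28} attached to it a $2$-form, its curvature, which vanishes exactly when the web is equivalent to three families of parallel lines. The web is then said to be flat. We refer to \cite{PP15} for the general theory.

Projective duality produces global webs. The curves dual to the leaves of a degree $d$ foliation $\F$ of $\pp$ form a $d$-web $\Leg\F$ on the dual plane $\pd$, the \textsc{Legendre} transform of $\F$. \textsc{Mar\'{\i}n} and \textsc{Pereira} \cite{MP13} began the study of its flatness. Let $\FP$ be the set of foliations of degree three for which $\Leg\F$ is flat. Our aim is to give a simpler proof of the following theorem of \textsc{Bedrouni} and \textsc{Mar\'{\i}n} \cite[Theorem~A]{BM21}.

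\begin{thmalph}\label{thm:A}
The set $\FP$ is the union of exactly sixteen orbits of $\mathrm{Aut}(\pp)$. They are the orbits of the foliations $\HH_1,\ldots,\HH_{11}$ and $\F_1,\ldots,\F_5$ given in an affine chart by
\begin{align*}
\omega_1&=y^3\dd x-x^3\dd y,\\
\omega_2&=x^3\dd x-y^3\dd y,\\
\omega_3&=y^2(3x+y)\dd x-x^2(x+3y)\dd y,\\
\omega_4&=y^2(3x+y)\dd x+x^2(x+3y)\dd y,\\
\omega_5&=2y^3\dd x+x^2(3y-2x)\dd y,\\
\omega_6&=(4x^3-6x^2y+4y^3)\dd x+x^2(3y-2x)\dd y,\\
\omega_7&=y^3\dd x+x(3y^2-x^2)\dd y,\\
\omega_8&=x(x^2-3y^2)\dd x-4y^3\dd y,\\
\omega_9&=y^2\big((-3+\ii\sqrt3)x+2y\big)\dd x+x^2\big((1+\ii\sqrt3)x-2\ii\sqrt3\,y\big)\dd y,\\
\omega_{10}&=(3x+\sqrt3\,y)y^2\dd x+(3y-\sqrt3\,x)x^2\dd y,\\
\omega_{11}&=(3x^3+3\sqrt3\,x^2y+3xy^2+\sqrt3\,y^3)\dd x+(\sqrt3\,x^3+3x^2y+3\sqrt3\,xy^2+3y^3)\dd y,\\
\ob_1&=y^3\dd x+x^3(x\dd y-y\dd x),\\
\ob_2&=x^3\dd x+y^3(x\dd y-y\dd x),\\
\ob_3&=(x^3-x)\dd y-(y^3-y)\dd x,\\
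\ob_4&=(x^3+y^3)\dd x+x^3(x\dd y-y\dd x),\\
\ob_5&=y^2(y\dd x+2x\dd y)+x^3(x\dd y-y\dd x).
\end{align*}
\end{thmalph}

The only proof we know of is spread over three works. The homogeneous foliations, and those with non-degenerate singularities, are classified in \cite[Theorems~5.1 and~6.1]{BM18}. Degenerate singularities of multiplicity at most two are ruled out in \cite[Appendix~A]{Bed17} by expanding the curvature; Problem~1 of \cite{BM21} asks for a proof which avoids this. Singularities of multiplicity three are treated in \cite{BM21} through a list of normal forms, whose curvatures are again expanded in terms of the parameters. (Our numbering of statements of \cite{BM21} is that of the arXiv version.)

We use none of these results. When $\Leg\F$ is flat its fundamental form is closed, so it has a residue $\rho(\Gamma)$ along each irreducible curve $\Gamma\subset\pd$. With a natural normalization,
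\[
\sum_\Gamma\rho(\Gamma)\deg\Gamma=1 .
\]
In \S\ref{sec:res} we show that $\rho(\Gamma)\in\{0,\frac13,\frac12,\frac23\}$, unless $\Gamma$ is dual to a singularity of multiplicity three. No non-degeneracy assumption is needed. If there is no such singularity, the curves with non-zero residue are therefore three lines, two lines or a conic, and we show in \S\ref{sec:notriple} that only the \textsc{Fermat} foliation $\F_3$ remains. If there is one, $\F$ is encoded by a map $\pl\to\pp$ of degree three. Its image is a cubic, a line through the singularity, or another line. In \S\ref{sec:triple} these cases give respectively $\F_5$, the three foliations $\F_1,\F_2,\F_4$, and the eleven $\HH_i$.

Several ingredients have antecedents. The residues of the connection of a flat web along its discriminant were studied by \textsc{H\'enaut} \cite{Hen06,Hen22}; see also \textsc{Agafonov} \cite{Aga11}. The last assertion of Proposition~\ref{pro:res} is a case of \cite[Theorem~1]{MP13}, reproved here. \textsc{Beltr\'an}, \textsc{Falla Luza} and \textsc{Mar\'{\i}n} \cite{BFM14} applied that criterion in degree three. They also sorted the components of the discriminant into those coming from inflections and those coming from singularities, and used homotheties to control the line dual to the origin, as we do in Lemma~\ref{lem:hom}. The study of a homogeneous foliation through a rational map and the type of its critical points comes from \cite{BM18}. These works, like the recent \cite{Bed26}, ask when the curvature has no pole along a given curve. Our contribution is to compute the residues for dual webs and to derive the whole classification from them.

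\section{Preliminaries}

\subsection{The Legendre transform}
Throughout, $\F$ is a foliation of degree three on $\pp$. It is defined by a cubic homogeneous vector field $Z$ on $\C^3$, or by the $1$-form $\Omega=\det(m,Z,\dd m)$, $m\in\C^3$, which has finitely many zeros in $\pp$. In an affine chart we write
\[
\omega=A\dd x+B\dd y,\qquad V=B\partial_x-A\partial_y,\qquad I=A\,V(B)-B\,V(A),
\]
with $A,B$ coprime. The line at infinity is invariant if and only if $\max(\deg A,\deg B)=3$; otherwise this maximum is $4$.

There are finitely many invariant lines. Every other line $\ell$ carries a tangency divisor $\Tang(\ell)$ of degree three, which depends continuously on $\ell$. On the line $y=px-q$ it is given by the cubic in $x$
\[
F(p,q,x)=A(x,px-q)+pB(x,px-q).
\]
The web $\Leg\F$ is defined by $F(p,q,\dd q/\dd p)=0$. The surface $\Sigma=\{F=0\}$ is birational to $\pp$, through $y=px-q$ and $p=-A/B$. On $\Sigma$ we have
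\begin{equation}\label{eq:Sigma}
F_p+xF_q=B,\qquad F_x=-I/B^2,\qquad \dd q-x\dd p=-\omega/B .
\end{equation}

We write $\check s\subset\pd$ for the line dual to a point $s$. If $\ell$ is a generic point of an irreducible curve $\Gamma\subset\pd$, we write $e(\ell)\in\ell$ for the point dual to the tangent of $\Gamma$ at $\ell$. Its abscissa is the value of $\dd q/\dd p$ along $\Gamma$. For $\Gamma=\check s$ it is the point $s$.

\subsection{Curvature and flatness}\label{sub:flat}
Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the values, at the three roots $x_i(p,q)$ of $F$, of the form
\[
\vartheta=\frac{\dd q-x\dd p}{F_x}=\frac{B\omega}{I}.
\]
They define the three local foliations of $\Leg\F$. Their sum is zero, because $\sum 1/F_x(x_i)=\sum x_i/F_x(x_i)=0$. So there is a unique $1$-form $\gamma$, the \emph{fundamental form}, such that
\[
\dd\vartheta_i=-\gamma\wedge\vartheta_i\qquad(i=1,2,3),
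\]
and the curvature is by definition $-\dd\gamma$. The form $\gamma$ is symmetric in the roots, hence rational on $\pd$.

Thus $\Leg\F$ is flat if and only if $\gamma$ is closed, that is, if and only if the three forms $g\vartheta_i$ are closed for some local function $g(p,q)\neq0$. In that case $\gamma=\dd g/g$. Equivalently, the three foliations have non-constant local first integrals with sum zero.

The polynomial $I$ is, up to sign, the affine expression of $\mathbf I=\det(m,Z,Z(Z))$. Hence $\vartheta$ is a constant multiple of $\Omega(n)\,\Omega/\mathbf I$, where $\Omega(n)=\det(m,Z,n)$ and $n=[0:1:0]$. So $\gamma=\gamma_n$ depends on the coordinates only through the point $n$. Viewing $\ell\in\pd$ as a linear form on $\C^3$, we have
\begin{equation}\label{eq:n}
\gamma_n=\gamma_{n'}+\dd\log\big(\ell(n')/\ell(n)\big).
\end{equation}

\subsection{Singularities}
Let $\nu(s)$ be the vanishing order of $\Omega$ at $s$, and let $\tau(s)$ be the multiplicity of $s$ in $\Tang(\ell)$ for a generic line $\ell$ through $s$. Then $\nu(s)\le\tau(s)\le3$. We call $s$ a \emph{triple point} if $\nu(s)=3$.

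\begin{lem}\label{lem:tau}
\begin{enumerate}
\item If $s$ is the origin and $\tau(s)=3$, then $xA+yB$ is a homogeneous quartic, and $\omega=W\cdot(x\dd y-y\dd x)+\theta$ with $W$ a polynomial and $\theta$ a $1$-form with homogeneous cubic coefficients.
\item Let the line at infinity be invariant and let $s=[1:0:0]$. Then $\tau(s)=3$ if and only if $A$ depends only on $y$. In that case $\nu(s)=\min(3,4-\deg_xB)$.
\item If $s_1\ne s_2$ and $\tau(s_1)=\tau(s_2)=3$, then the line $s_1s_2$ is invariant and $\nu(s_1)=1$ or $\nu(s_2)=1$. In particular there is at most one triple point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $xF(p,0,x)=(xA+yB)(x,px)$. So the radial vector field annihilates every homogeneous part of $\omega$ except the cubic one.

(2) On the line $y=c$ the tangency divisor is that of $A(x,c)$, read as a cubic in $x$. If $A=A(y)$, then in the chart $x=1$ the foliation is given by $B\cdot(z\dd y-y\dd z)-A\dd z$, with $A$ and $B$ homogenized. This gives $\nu(s)$.

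(3) If the line were not invariant, its tangency divisor would equal both $3s_1$ and $3s_2$. Take it as the line at infinity. By (2) we can write $\omega=A(y)\dd x+B(x)\dd y$. One of $A,B$ has degree three, and (2) applies again.
\end{proof}

\section{Residues of the fundamental form}\label{sec:res}

In this section $\F\in\FP$. The closed rational form $\gamma_n$ has a constant residue along each irreducible curve $\Gamma\subset\pd$. By \eqref{eq:n} this residue is the same for all $n$ with $\check n\neq\Gamma$; we denote it by $\rho(\Gamma)$. Again by \eqref{eq:n}, the residue of $\gamma_n$ along $\check n$ is $\rho(\check n)-1$. The residue theorem on a generic line of $\pd$ gives
\begin{equation}\label{eq:sum}
\sum_\Gamma\rho(\Gamma)\deg\Gamma=1 .
\end{equation}

\begin{defin}
An irreducible curve $\Gamma\subset\pd$ has
\begin{itemize}
\item \emph{type} $\tI_k$, $k\in\{2,3\}$, if for generic $\ell\in\Gamma$ the divisor $\Tang(\ell)$ has a point of multiplicity $k$ which varies with $\ell$;
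\item \emph{type} $\tS_\nu$, $\nu\in\{1,2\}$, if $\Gamma=\check s$ with $\tau(s)=3$ and $\nu(s)=\nu$.
\end{itemize}
\end{defin}

\begin{pro}\label{pro:res}
Let $\Gamma\ne\check n$ be an irreducible curve which is not dual to a triple point. Then $\gamma_n$ has at most a simple pole along $\Gamma$, and its residue is as follows.
\[
\begin{array}{c|ccccc}
\text{type of }\Gamma&\tI_2&\tI_3&\tS_1&\tS_2&\text{none of these}\\ \hline
\rho(\Gamma)&1/2&2/3&1/3&1/2&0
\end{array}
\]
Moreover, if $\Gamma$ has type $\tI_2$, the simple point of $\Tang(\ell)$ is $e(\ell)$.
\end{pro}

The point is that one sheet of $\Sigma$ suffices to determine the residue.

\begin{lem}\label{lem:sheet}
Let $(p,\xi)$ be local coordinates on a branch of $\Sigma$ in which a local equation of $\Gamma$ becomes $\xi^j$ times a unit. Suppose that $\vartheta=\xi^{-i}\alpha$, where $\alpha$ is holomorphic and its pull-back to $\{\xi=0\}$ is not zero. Then $\gamma$ has at most a simple pole along $\Gamma$, with residue $i/j$.
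\end{lem}

\begin{proof}
Near a generic point of $\{\xi=0\}$ write $\alpha=h\,\dd u$, where $h$ is a unit and $(u,\xi)$ are coordinates. The form $\beta=\gamma-i\,\dd\xi/\xi+\dd h/h$ is closed and satisfies $\beta\wedge\dd u=0$. Hence $\beta=\varphi(u)\dd u$, which has no pole along $\{\xi=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:res}]
By \eqref{eq:n} we may use generic coordinates. Then $p$ is a local coordinate on $\Gamma$, and the roots of $F$ are finite at its generic point. We identify the points of $\ell$ with their abscissae. Along $\Gamma$ we have $\dd q-x\dd p=(e-x)\dd p$.

If $F$ has a multiple root $r$ along $\Gamma$, differentiating $F(p,q,r)=0$ along $\Gamma$ gives $F_p+eF_q=0$. By \eqref{eq:Sigma},
\begin{equation}\label{eq:B}
B=(r-e)F_q\qquad\text{at the point }r .
\end{equation}
If $r=e$, then $B=0$ and $A=-pB=0$ at $r$. So $r$ is a singular point $s$ of $\F$, it does not vary, and $\Gamma=\check s$. If $r\ne e$, then $r$ varies, since a point common to all $\ell\in\Gamma$ is $e$. So $r$ is a regular point of $\F$, and $B\neq0$ there. At least one of the following cases occurs.

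\textbf{1.} \emph{There is a simple root different from $e$.} Lemma~\ref{lem:sheet} applies to it with $(i,j)=(0,1)$, and $\rho(\Gamma)=0$.

\textbf{2.} \emph{There is a root $r\neq e$ of multiplicity $k\ge2$}, that is, $\Gamma$ has type $\tI_k$. By \eqref{eq:B}, $F_q\neq0$. So $p$ and $\xi=x-r(p)$ are coordinates on $\Sigma$, the equation of $\Gamma$ vanishes to order $k$ in $\xi$, and $F_x$ vanishes to order $k-1$. Lemma~\ref{lem:sheet} gives $\rho(\Gamma)=(k-1)/k$. This excludes case~1, so for $k=2$ the simple root is $e$.

\textbf{3.} \emph{The point $e$ is a triple root.} Then $\Gamma=\check s$ has type $\tS_\nu$. Take $s$ as the origin, so that $\Gamma=\{q=0\}$, and put $j=4-\nu$. By Lemma~\ref{lem:tau}\,(1), $F$ is the sum of $qW(x,px-q)$ and of a homogeneous cubic in $(x,q)$, and $W$ vanishes to order $\nu-1$ at $s$. Substituting $q=\xi^j$ and $x=\xi h$ gives
\[
F=\xi^3\big(c(p)h^3+w(p)h^{\nu-1}+O(\xi)\big),\qquad c\,w\not\equiv0 .
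\]
The bracket has a simple root $h(p,\xi)$ with $h(p,0)\neq0$. On this branch $F_x$ is $\xi^2$ times a unit, and $\dd q-x\dd p=\xi\,(j\xi^{j-2}\dd\xi-h\,\dd p)$. Lemma~\ref{lem:sheet} applies with $i=1$, and $\rho(\Gamma)=1/(4-\nu)$.
\end{proof}

\begin{rem}\label{rem:infl}
Every irreducible component of the inflection curve $\{I=0\}$ (see \cite{Per01}) is either an invariant line or the locus of the multiple tangency point of a curve of type $\tI_k$. Indeed, if the tangent line of $\F$ is constant along the component, the component is that line. Otherwise these tangent lines form a curve $\Gamma$, and $F_x=0$ at their points of contact by \eqref{eq:Sigma}.
\end{rem}

\section{Foliations of $\FP$ without a triple point}\label{sec:notriple}

\begin{pro}\label{pro:Fermat}
Up to automorphism, $\F_3$ is the only foliation of $\FP$ without a triple point.
\end{pro}

Let $\F\in\FP$ have no triple point. Lemma~\ref{lem:tau}\,(3) forbids two lines of type $\tS_2$. So by \eqref{eq:sum} and Proposition~\ref{pro:res}, the full list of curves of types $\tI_k$ and $\tS_\nu$ is one of the following:
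\begin{itemize}
\item[(a)] three lines of type $\tS_1$;
\item[(b)] a line $\check s_1$ of type $\tS_{4-k}$ and a line $\check s_2$ of type $\tI_k$, with $k=2$ or $3$;
\item[(c)] two lines $\check s_1,\check s_2$ of type $\tI_2$;
\item[(d)] a smooth conic of type $\tI_2$.
\end{itemize}
We exclude (b), (c) and (d) by a single method. We write $\omega$ explicitly and remove the known factors from $I$. By Remark~\ref{rem:infl}, what is left must be a product of invariant lines.

\subsection{Case of two lines}

\begin{lem}\label{lem:form}
In cases {\rm(b)} and {\rm(c)} the line $s_1s_2$ is invariant. Take it as the line at infinity, with $s_1=[1:0:0]$ and $s_2=[0:1:0]$. If $\check s_2$ has type $\tI_k$, then $B=b(x)R^k$, where $\deg R=1$, $R_y\neq0$ and $\deg b\le3-k$.
\end{lem}

\begin{proof}
Let $k=2$. For $i=1,2$, the generic line through $s_i$ has a tangency divisor of the form $s_i+2r$ (with $r=s_i$ for type $\tS_2$). If $s_1s_2$ were not invariant, its tangency divisor would have both forms, which parity forbids.

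Let $k=3$. The quartic $\Omega(s_2)=0$ cuts the divisor $s_2+\Tang(\ell)=s_2+3r$ on a generic line $\ell$ through $s_2$. So it consists of a triple line and a line through $s_2$, and the latter is invariant. By Lemma~\ref{lem:tau}\,(1) and $\nu(s_1)=1$, this quartic passes through $s_1$ and is smooth there. Hence $s_1$ lies on the invariant line.

Finally, on the line $x=c$ the tangency divisor is given by $B(c,y)$. So $B$ is a $k$-th power of a polynomial of degree one in $y$, up to a factor in $\C(x)$. The last assertion follows from \textsc{Gauss}'s lemma and $\deg B\le3$.
\end{proof}

\begin{lem}\label{lem:b}
Case {\rm(b)} does not occur.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tau}\,(2), $A=A(y)$ and $\deg_xB=k$. So $R_x\ne0$ and $b$ is constant, and we may assume that $B=R^k$ with $R=y-x$. Then
\[
I=AR^{k-1}I_0,\qquad I_0=RA'-kA-kR^k .
\]
As $R$ does not divide $I_0$, the curve $I_0=0$ is a union of invariant lines. One of them is not horizontal, since $I_0$ involves $x$. It is not vertical either, since $B$ vanishes on no vertical line. If $p_0$ is its slope, then $A(y)=-p_0R^k$ along it. Hence $A=(\alpha y+\beta)^k$ for some constants $\alpha,\beta$.

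For $k=2$ this contradicts $\deg\F=3$. For $k=3$, the field $Z=(R^3,-(\alpha y+\beta z)^3,0)$ vanishes to order three at a point, which is then a triple point.
\end{proof}

\begin{lem}\label{lem:c}
Case {\rm(c)} does not occur.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:form}, $A=a(y)R^2$ and $B=b(x)S^2$, where $a,b,R,S$ have degree at most one and $R_xS_y\neq0$. Then $I=abRS\,I_0$, with
\[
I_0=-2aS_yR^3+(2aR_y+a'R)R^2S+(2bS_x+b'S)RS^2-2bR_xS^3 .
\]
We homogenize $a,b,R,S$ to linear forms and $I_0$ to a quartic form. Since $A$ and $B$ are coprime, neither $R$ nor $S$ divides $I_0$. So the curve $I_0=0$ is a union of invariant lines.

We claim that all these lines pass through the point $m=\{R=S=0\}$. Let $\ell$ be an invariant line with $m\notin\ell$, so that $R,S$ are homogeneous coordinates on $\ell$.
\begin{itemize}
\item If $\ell$ has slope $p_0\ne0,\infty$, then $aR^2+p_0bS^2=0$ on $\ell$. So $S^2$ divides $a|_\ell$, and $a|_\ell=0$. This is impossible, as $\{a=0\}$ is horizontal or at infinity.
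\item If $\ell$ is horizontal, then $\ell=\{a=0\}$ and $a'\neq0$. On $\ell$ we get $I_0\equiv a'R^3S\not\equiv0\pmod{S^2}$. The vertical case is symmetric.
\item Let $\ell$ be the line at infinity. As $\deg\F=3$, we may assume by symmetry that $b'\neq0$, and $b=b'x$ on $\ell$. If $I_0$ vanished on $\ell$, then $R|_\ell$ would divide $xS^3$, so that $R=R_x\,x$ on $\ell$. But then $I_0\equiv-b'R_x\,xS^3\not\equiv0\pmod{x^2}$ on $\ell$.
\end{itemize}
This proves the claim. On the line $R=0$ the form $I_0=-2R_xbS^3$ therefore vanishes only at $m$, so $b(m)=0$. Likewise $a(m)=0$. Thus $Z=(bS^2,-aR^2,0)$ vanishes to order three at $m$, which is a triple point.
\end{proof}

\subsection{Case of a smooth conic}

\begin{lem}\label{lem:d}
Case {\rm(d)} does not occur.
\end{lem}

\begin{proof}
The conic $\Gamma$ is the set of tangents to a conic $\mathcal C\subset\pp$, which we take to be $x^2=4y$. Put $x=u+v$ and $y=uv$. Then $\mathcal C$ is the diagonal $u=v$, its tangent at the point of parameter $v$ is the line $y=vx-v^2$, and $u$ is a coordinate on this line. Every M\"obius change of the parameter is induced by an automorphism preserving $\mathcal C$.

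We have $\omega=G(u,v)\dd u+G(v,u)\dd v$, where $G(u,v)=F(v,v^2,u+v)$. We read $G$ as a form of bidegree $(3,5)$ on $\pl\times\pl$. By Proposition~\ref{pro:res}, its roots for generic $v$ are $u=v$ and a different, double root. Hence
\[
G=(u-v)\,R(u,v)^2H(v),
\]
where $R$ is irreducible of bidegree $(1,k)$ and is not a multiple of $u-v$, and $H$ is a binary form of degree $4-2k$. Put $\Rb=R(v,u)$, $M=R^2H(v)$ and $N=\Rb^2H(u)$. Then $\omega=(u-v)(M\dd u-N\dd v)$. Since $\omega$ has isolated zeros, $M$ and $N$ are coprime. In particular $R$ is not proportional to $\Rb$.

\textbf{1.} \emph{Invariant lines meet $\mathcal C$ only at zeros of $H$.} This is clear for tangents. For a secant, place its two points of $\mathcal C$ at $0$ and $\infty$, so that it is $u+v=0$. It is invariant if and only if the non-zero polynomial $G(u,-u)=2uR(u,-u)^2H(-u)$ is even. This forces $H(0)=0$. The two points play the same role.

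\textbf{2.} \emph{Every zero of the form $R(v,v)$ is a zero of $H$.} Changing the sign of $V$, we have $V=N\partial_u+M\partial_v$, and
\[
V(x)V^2(y)-V(y)V^2(x)=2MN(M+N)+(u-v)\big(NV(M)-MV(N)\big).
\]
So $I=\pm R\Rb H(u)H(v)\,I_0$, where
\[
I_0=2R\Rb(M+N)+(u-v)\Big(2\Rb V(R)-2RV(\Rb)+R\Rb\big(R^2H'(v)-\Rb^2H'(u)\big)\Big).
\]
This is symmetric in $u,v$, so it is a polynomial in $x,y$. The locus of the double tangency points is $R\Rb=0$, and on $R=0$ we have $I_0=2(u-v)\Rb NR_u\not\equiv0$. Hence $I_0=0$ is a union of invariant lines. On $\mathcal C$ we have $I_0=4R(v,v)^4H(v)$. Since any given point of $\mathcal C$ can be placed in the affine chart, the assertion follows from step~1.

\textbf{3.} The form $R(v,v)$ has degree $k+1$, so it has a zero $v_0$, and $H(v_0)=0$. This rules out $k=2$, where $H$ is constant. It also rules out $k=0$, where $v-v_0$ would divide both $M$ and $N$.

So $k=1$. Place $v_0$ at $\infty$ and put $w=u-v$, so that $w^2=x^2-4y$. Then $R$ is a polynomial of degree one which is not symmetric, and $\deg H\le1$. We can normalize them to $R=w+\lambda x+c$, and $H=1$ or $H=v$.

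If $H=1$, there is no affine invariant line by step~1, so $I_0$ is constant. But $\lambda=0$ by step~2, and then $I_0=4(c^4-w^4)-16c^2w^2$.

If $H=v$, the only possible affine invariant lines are $x=0$ and $y=0$, so $I_0$ is a monomial in $x,y$. Its part of degree five in $(u,v)$ is obtained by setting $c=0$. Then
\[
R^2-\Rb^2=4\lambda xw,\quad M+N=x(\lambda^2x^2+w^2-2\lambda w^2),\quad \Rb V(R)-RV(\Rb)=-16\lambda^2xyw,
\]
and this part equals
\[
2x(\lambda^4x^4-w^4-16\lambda^2yw^2)=2x\big((\lambda^4-1)x^4+8(1-2\lambda^2)x^2y+16(4\lambda^2-1)y^2\big).
\]
No two of the three coefficients vanish together. Both cases are therefore impossible.
\end{proof}

\subsection{Case of three lines}

\begin{proof}[Proof of Proposition~\ref{pro:Fermat}]
Only case (a) remains: there are three points $s_1,s_2,s_3$ with $\tau=3$ and $\nu=1$. By Lemma~\ref{lem:tau}, placing $s_1,s_2$ at $[1:0:0],[0:1:0]$ gives $\omega=A(y)\dd x+B(x)\dd y$ with $\deg A=\deg B=3$.

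If $s_3$ were at infinity, say $s_3=[1:1:0]$, then $A(y)+B(x)$ would be a function of $y-x$. Applying $\partial_x\partial_y$ shows that it would have degree at most one. So we can take $s_3$ as the origin. Then $xA(y)+yB(x)$ is homogeneous of degree four, whence $A=\alpha y+\beta y^3$ and $B=-\alpha x+\delta x^3$. Here $\alpha\beta\delta\neq0$, and rescaling gives $\ob_3$.

Conversely, all singular points of $\F_3$ have $\nu=1$. For $\ob_3$ we have $I=3AB(x^2-y^2)$ and $\omega=AB\,\dd T/2T$, where $T=y^2(x^2-1)/\big(x^2(y^2-1)\big)$. Since $pq=A(xA+yB)/B^2$ and $xA+yB=xy(x^2-y^2)$, the form $(pq)^{1/3}\vartheta$ is a constant multiple of $\big(T(T-1)\big)^{-2/3}\dd T$. It is closed, so $\F_3\in\FP$.
\end{proof}

\section{Foliations of $\FP$ having a triple point}\label{sec:triple}

Let $\F$ have a triple point $O$, placed at the origin. Then
\[
\omega=A\dd x+B\dd y+C\cdot(x\dd y-y\dd x),\qquad Z=(B,-A,-C),
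\]
where $A,B,C$ now denote cubic forms in $(x,y)$ without a common factor. Let $\pi\colon\pp\dashrightarrow\pl$ be the projection from $O$, with coordinate $u=y/x$. We view $Z$ as a morphism $\pl\to\pp$. The point $Z(u)$ is the common point of the tangent lines of $\F$ along the line $\pi^{-1}(u)$, so the map $Z$ does not depend on the coordinates. If a line $\ell$ not containing $O$ is identified with $\pl$ by $\pi$, then
\begin{equation}\label{eq:pull}
\Tang(\ell)=Z^*\ell .
\end{equation}
Either $Z$ is birational onto a cubic curve, or it is a triple cover of a line.

\subsection{The image of $Z$ is a cubic curve}

\begin{pro}\label{pro:cubic}
In this case $\F\in\FP$ if and only if $\F$ is conjugate to $\F_5$.
\end{pro}

\begin{proof}
Let $\F\in\FP$. The tangent $\ell$ to the cubic at $Z(u)$ satisfies $Z^*\ell=2u+u'$ for some $u'$. By \eqref{eq:pull} the dual curve of the cubic has type $\tI_2$, and $e(\ell)=Z(u)$. Proposition~\ref{pro:res} gives
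\[
\pi(Z(u))=u' .
\]
After a linear change of $(x,y)$, the span of $A,B,C$ is $\langle u,u^2,u^3-1\rangle$ if the cubic is nodal, and $\langle1,u^2,u^3\rangle$ if it is cuspidal.

In the nodal case $u'=u^{-2}$. So $\pi\circ Z$ has degree two, and $O$ is a smooth point of the cubic. Then $\pi\circ Z$ takes the same value at the two preimages $0,\infty$ of the node. But $u^{-2}$ does not.

In the cuspidal case $u'=-u/2$, that is, $2A=uB$. As $A$ and $B$ lie in $\langle1,u^2,u^3\rangle$, we get $(A,B)=(y^3,2xy^2)$ up to a constant. Changing the line at infinity adds to $C$ an arbitrary combination of $A$ and $B$. After this and a homothety, $C=x^3$ and $\omega=\ob_5$.

Conversely, in the chart $x=1$ the foliation $\F_5$ is given by $(2y^2z+1)\dd y-3y^3\dd z$. It has the first integral $U=v^2(v^2+8z)^3$, where $v=1/y$. Its tangency points with the line $z=py-q$ are given by the roots $v_i$ of $v^3-2qv-p$. At these points $z=v_i^2-3q$ and $(v_j-v_k)^2=8q-3v_i^2$, so $U=-27v_i^2(v_j-v_k)^6$. The functions $v_i(v_j-v_k)^3$, for cyclic $(i,j,k)$, are thus first integrals of $\Leg\F_5$. Their sum is an alternating quartic in the $v_i$, hence a multiple of $v_1+v_2+v_3=0$.
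\end{proof}

\subsection{The image of $Z$ is a line through $O$}

\begin{pro}\label{pro:through}
In this case $\F\in\FP$ if and only if $\F$ is conjugate to $\F_1$, $\F_2$ or $\F_4$. No two of these are conjugate.
\end{pro}

\begin{proof}
Take new coordinates in which this line is at infinity and $O=[0:1:0]$. Then $\F$ is given by $\dd y=f(x)\dd x$ with $f$ rational of degree three. The roots $x_i$ of $F$ are the solutions of $f(x)=p$, and nothing depends on $q$. So $\vartheta_i=\varphi_i(p)(\dd q-x_i\dd p)$ with $\varphi_i$ algebraic, and $\gamma=\eta(p)\dd p+\kappa(p)\dd q$.

Let $\F\in\FP$. Then $\kappa$ is constant. The definition of $\gamma$ reads $\varphi_i'/\varphi_i+\eta+\kappa x_i=0$, so
\[
\kappa\,(x_i-x_j)\,\dd p=\dd\log(\varphi_j/\varphi_i).
\]
The right-hand side has only simple poles. If $\kappa\ne0$, every difference $x_i-x_j$ is therefore $O(1/p)$ as $p\to\infty$. This is false: either two roots have different limits in $\pl$, or $f$ has a triple pole and the differences have order $|p|^{\pm1/3}$. Hence $\kappa=0$, and the ratios
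\[
\varphi_1:\varphi_2:\varphi_3=(x_2-x_3):(x_3-x_1):(x_1-x_2)
\]
are constant. The monodromy of the roots is transitive, so it contains a $3$-cycle, and the triangle $x_1x_2x_3$ is equilateral. Thus $F=c_0(p)(x-\alpha(p))^3+c_1(p)$. The coefficients $c_0$, $c_0\alpha$ and $c_0\alpha^2$ are affine in $p$. So both $\alpha$ and $\alpha^2$ have degree at most one, and $\alpha$ is constant.

After a translation, $f$ is a M\"obius function of $x^3$. The automorphisms preserving $O$ and the line at infinity act on $f$ by arbitrary affine changes of the source and of the target. They reduce $f$ to exactly one of
\[
x^{-3},\qquad x^3,\qquad (1+x^3)^{-1},
\]
which are distinguished by their poles. In the chart $x=1$ the forms $\ob_1,\ob_2,\ob_4$ give $\dd z=f(y)\dd y$ for these three functions.

Conversely, for these functions $x_i=\zeta^ix_0(p)$ with $\zeta=\mathrm e^{2\ii\pi/3}$. The first integrals $\zeta^i\big(q-\zeta^i\int x_0\,\dd p\big)$ of $\Leg\F$ have sum zero.
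\end{proof}

\subsection{The image of $Z$ is a line not containing $O$}

Take this line as the line at infinity. Then $C=0$, and $\F$ is homogeneous. The map $Z$ becomes the self-map $f(u)=-A(1,u)/B(1,u)$ of the line at infinity, of degree three.

\begin{pro}\label{pro:hom}
In this case $\F\in\FP$ if and only if $\F$ is conjugate to one of $\HH_1,\ldots,\HH_{11}$. No two of these are conjugate.
\end{pro}

The fixed points of $f$ are the zeros of $P=xA+yB$, and its critical points are the zeros of $J=A_xB_y-A_yB_x$. \textsc{Euler}'s identity gives $I=-PJ/3$. Let $l_s$ be a linear form in $(x,y)$ vanishing at the point $s$ at infinity. We have $\omega/P=\dd x/x+\dd u/(u-f(u))$. So if the four fixed points $s$ are distinct, then
\begin{equation}\label{eq:log}
\frac{\omega}{P}=\sum_s\lambda_s\frac{\dd l_s}{l_s},\qquad
\frac1{u-f(u)}=\sum_{s\neq\infty}\frac{\lambda_s}{u-s},\qquad
\lambda_s=\frac1{1-f'(s)},\qquad\sum_s\lambda_s=1 .
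\end{equation}
Let $r_k$ and $t_k$ be the numbers of fixed and of non-fixed critical points of multiplicity $k\in\{1,2\}$. We call $(r_1,t_1,r_2,t_2)$ the \emph{type} of $\F$. Then $r_1+t_1+2r_2+2t_2=4$, and we put
\[
\rho=\tfrac12t_1+\tfrac13r_2+\tfrac23t_2 .
\]
As $f$ has degree three, distinct critical points have distinct images.

\begin{lem}\label{lem:hom}
The web $\Leg\F$ is flat if and only if $\rho>0$, the four fixed points of $f$ are distinct, $f$ sends each simple critical point to a fixed point, and for each fixed point $s$
\begin{equation}\label{eq:lambda}
\lambda_s=\begin{cases}
1&\text{if $s$ is critical},\\
1-3/(2\rho)&\text{if $s$ is the image of a non-fixed simple critical point},\\
1-1/\rho&\text{otherwise}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $\Leg\F$ be flat. By \eqref{eq:pull}, apart from $\check O$, the generic line of a curve $\Gamma$ has a multiple tangency only if $\Gamma=\check s$ with $s=f(c)$ and $c$ critical. Write $\rho_c=\rho(\check s)$. Proposition~\ref{pro:res} gives the following table, where constants are omitted. In its first row it also shows that $s$ is fixed. In its last row $\nu(s)=1$ by Lemma~\ref{lem:tau}\,(3).
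\[
\begin{array}{l|c|c|c|c}
c&\text{type of }\check s&\rho_c&\text{equation of }f^{-1}(s)&\text{factor of }J\\ \hline
\text{simple, not fixed}&\tI_2&1/2&l_c^2l_s&l_c\\
\text{double, not fixed}&\tI_3&2/3&l_c^3&l_c^2\\
\text{simple, fixed}&\text{none}&0&l_c^2l_{c'}&l_c\\
\text{double, fixed}&\tS_1&1/3&l_c^3&l_c^2
\end{array}
\]
If $\rho=0$, there are four fixed critical points, and $\sum\lambda_s=4$, contrary to \eqref{eq:log}. So $\rho>0$.

Take $n=O$ in \S\ref{sub:flat}, so that $\vartheta$ is a constant multiple of $P\omega/I$, hence of $\omega/J$. Put
\[
g=\prod_c\big(\ell(f(c))/\ell(O)\big)^{\rho_c}.
\]
The form $\gamma_O-\dd g/g$ is closed and regular on $\pd\smallsetminus\check O\simeq\C^2$, so it is the differential of a polynomial. It is also invariant under homotheties, so it is zero. Hence $\sigma=g\,\omega/J$ is closed.

When $\ell$ is the tangent line of $\F$ at $(x,y)$, we have $\ell(O)=-P$, and $\ell(s)$ is the equation of $f^{-1}(s)$. By the table, up to a constant,
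\[
\sigma=U\,\frac\omega P,\qquad U=P^{1-\rho}\prod_{c\text{ simple, not fixed}}l_{f(c)}^{1/2}\ \prod_{c\text{ fixed}}l_c^{-1}.
\]
The function $U$ is the contraction of $\sigma$ with $x\partial_x+y\partial_y$. It is homogeneous of degree $4-4\rho+\frac12t_1-r_1-r_2=-\rho$. By \textsc{Cartan}'s formula, $\sigma$ is closed if and only if $\dd U=-\rho\,\sigma$, that is,
\begin{equation}\label{eq:U}
\frac\omega P=-\frac1\rho\,\frac{\dd U}U .
\end{equation}
The right-hand side has simple poles and $A,B$ are coprime, so $P$ has no multiple factor. Comparing residues gives \eqref{eq:lambda}.

Conversely, the conditions of the lemma and \eqref{eq:log} give \eqref{eq:U}. With $\rho_c$ defined by the table, $\sigma=g\,\omega/J$ is then closed. As $g$ is a function of $\ell$, the web is flat.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:hom}]
There are fourteen possible types, and three of them contain no element of $\FP$. The type $(4,0,0,0)$ has $\rho=0$. For the types $(1,3,0,0)$ and $(0,0,1,1)$, formula \eqref{eq:lambda} would give some $\lambda_s=0$, contrary to \eqref{eq:log}.

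The other eleven are the types of the $\omega_i$. The table below is read off from $f$ and $f'$. Double critical points are underlined, and a critical point is fixed unless its image is shown.
\[
\small\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l|l}
i&\text{type}&\rho&\text{critical points}&\text{other fixed points }s&\lambda_s\\ \hline
1&(0,0,2,0)&\frac23&\underline0,\ \underline\infty&\pm1&-\frac12\\
2&(0,0,0,2)&\frac43&\underline0\mapsto\infty,\ \underline\infty\mapsto0&\pm1,\ \pm\ii&\frac14\\
3&(2,0,1,0)&\frac13&0,\ \infty,\ \underline{-1}&1&-2\\
4&(2,0,0,1)&\frac23&0,\ \infty,\ \underline{-1}\mapsto1&-3\pm2\sqrt2&-\frac12\\
5&(1,1,1,0)&\frac56&\underline0,\ \infty,\ 1\mapsto-2&-2;\ \frac12&-\frac45;\ -\frac15\\
6&(1,1,0,1)&\frac76&\underline0\mapsto2,\ \infty,\ 1\mapsto-2&-2;\ \frac{5\pm\ii\sqrt7}8&-\frac27;\ \frac17\\
7&(0,2,1,0)&\frac43&\underline0,\ \pm1\mapsto\mp\frac12&\pm\frac12;\ \infty&-\frac18;\ \frac14\\
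8&(0,2,0,1)&\frac53&\underline0\mapsto\infty,\ \pm1\mapsto\mp\frac12&\pm\frac12;\ \pm\ii&\frac1{10};\ \frac25\\
9&(3,1,0,0)&\frac12&0,\ 1,\ \infty,\ \mathrm e^{-\ii\pi/3}\mapsto\mathrm e^{\ii\pi/3}&\mathrm e^{\ii\pi/3}&-2\\
10&(2,2,0,0)&1&0,\ \infty,\ \pm1\mapsto-\sqrt3\mp2&-\sqrt3\pm2&-\frac12\\
11&(0,4,0,0)&2&0\mapsto-\sqrt3,\ \infty\mapsto\frac{-1}{\sqrt3},\ \mathrm e^{\pm5\ii\pi/6}\mapsto\mp\ii&-\sqrt3,\ \frac{-1}{\sqrt3},\ \pm\ii&\frac14
\end{array}
\]
Every row satisfies the conditions of Lemma~\ref{lem:hom}, so $\HH_i\in\FP$. The types are distinct, so no two $\HH_i$ are conjugate.

It remains to show that each type contains only one orbit of $\FP$. By \eqref{eq:lambda} the type determines the $\lambda_s$. By \eqref{eq:log} it is then enough to locate the four fixed points up to a M\"obius transformation.

\textbf{1.} Let $r_2\geq1$ (rows $1,3,5,7$). Place a fixed double critical point at $\infty$. Then $f$ is a cubic polynomial, so $\sum\lambda_s/(u-s)=O(u^{-3})$ and $\sum\lambda_s s=0$, the sums being over the three finite fixed points. Once two of them are placed at $0$ and $1$, the third is determined.

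\textbf{2.} Let $r_2=0$ and $t_1\geq1$ (rows $6,8,9,10,11$). Place the image of a non-fixed simple critical point at $\infty$. In each of these rows, two of the other three fixed points have the same residue $\lambda$. Place them at $\pm1$, and let $w$ be the third, with residue $\mu$. By \eqref{eq:log} the finite poles of $f$ are the roots of
\[
(2\lambda+\mu)u^2-2\lambda wu-\mu .
\]
There is a double one, so $\lambda^2w^2=-\mu(2\lambda+\mu)$. This determines $w$ up to the symmetry $u\mapsto-u$.

\textbf{3.} In row $4$ the residues are $1,1,-\frac12,-\frac12$. So we can assume that $xy/\sqrt{x^2+\beta xy+y^2}$ is a first integral, with $\beta^2\ne4$. Then $f=-u^2(2u+\beta)/(\beta u+2)$, and the double critical point is a root of $4\beta u^2+(\beta^2+12)u+4\beta$. The discriminant $(\beta^2-4)(\beta^2-36)$ must vanish. So $\beta=\pm6$, and $y\mapsto-y$ exchanges the two signs.

\textbf{4.} In row $2$ the four residues are equal, so $\omega=\dd P/4$. Place the double critical points at $0$ and $\infty$. Then $P_x$ and $P_y$ are combinations of $x^3$ and $y^3$, so $P=x^4-y^4$ after rescaling.
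\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A foliation of degree three has no triple point or exactly one, by Lemma~\ref{lem:tau}\,(3). In the second case the map $Z$ is intrinsic. So the four situations of Propositions~\ref{pro:Fermat}, \ref{pro:cubic}, \ref{pro:through} and~\ref{pro:hom} are exhaustive, mutually exclusive and invariant under $\mathrm{Aut}(\pp)$. They contain respectively $1$, $1$, $3$ and $11$ orbits of $\FP$, and these are the orbits listed.
\end{proof}

\begin{rem}
In each of the sixteen foliations, every singularity other than the triple point is non-degenerate. We thus recover \cite[Proposition~2.1]{BM21} without expanding the curvature, as requested in Problem~1 of that paper.
\end{rem}

\end{document}
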